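\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm,top=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Jn}{J_{\mathrm{near}}}
\newcommand{\Jf}{J_{\mathrm{far}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}
\title[Nonlocal minimizers with prescribed singular set]{Minimizers of nonlocal perimeters with prescribed singular set}
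\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $n\ge 9$ and $s$ close to $1$, every closed subset of $\R^{n-8}$ is the singular set of a global minimizer of the $s$-perimeter in $\R^n$ with a smooth and arbitrarily small prescribed nonlocal mean curvature. In particular, the singular set can be a Cantor set, and its dimension can be any number in $[0,n-8]$. This answers the nonlocal version of a question of Almgren.

We deduce that the same singular sets occur, in a ball and with no forcing term, for translation invariant perimeters whose kernel is a small smooth perturbation of the fractional one, supported away from the origin.

The proofs turn classical barriers into nonlocal ones at all scales simultaneously. They also give a minimality criterion for singular hypersurfaces that need not be cones.
\end{abstract}
\maketitle

\section{Introduction}
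The regularity theory of minimizing hypersurfaces bounds the dimension of the singular set, but it does not say which sets actually arise. Almgren asked whether an area minimizer can have a singular set of Cantor type, possibly of non-integer dimension (see \cite[Problem 5.4]{Bro86}). For hypersurfaces in smooth Riemannian metrics the answer is now known to be positive, by the work of Simon \cite{Sim23} and Liu \cite{Liu26}.

Much less is known for the fractional perimeter of \cite{CRS10}. When $s$ is close to $1$, the singular set of a minimizer in $\R^n$ has Hausdorff dimension at most $n-8$ (see \cite{CV13}). The first singular minimizers were found only very recently (see \cite{NP26,Pal26,dPW26}). They are cones and, as far as we know, there is no example whose singular set is more complicated than an affine subspace. We study the following two forms of Almgren's problem.

\begin{question}\label{Q1}
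Can a minimizer of the $s$-perimeter with smooth prescribed nonlocal mean curvature have a fractal singular set?
\end{question}

\begin{question}\label{Q2}
Can this happen with zero curvature, for a perimeter that is invariant under translations and has a smooth kernel?
\end{question}

We answer both questions affirmatively for $s$ close to $1$. We first fix the setting.

\subsection{Classical minimal surfaces}
Throughout the paper $n\ge9$. Points of $\R^n=\R^4\times\R^4\times\R^{n-8}$ are written $X=(\xi,\eta,y)$, and we set $x:=(\xi,\eta)$ and $\jp{X}:=(1+|X|^2)^{1/2}$. Let
\[
\cC:=\{|\eta|<|\xi|\},\qquad \Gamma:=\partial\cC,\qquad
\delta(X):=\dist(X,\Gamma)=\frac{\big||\eta|-|\xi|\big|}{\sqrt2},
\]
so that $\Gamma$ is the cylinder over the Simons cone. To a positive function $u=u(\xi,y)$ we associate the scale invariant quantities
\[
P:=|Du|^2,\qquad q:=\frac{u\,D^2u(Du,Du)}{1+P},\qquad m:=u\Delta u-q-3 .
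\]
The hypersurface $\{|\eta|=u\}$ is minimal exactly when $m=0$. By \cite{BDG69,HS85} (see also \cite{Sim23}), the complement of $\overline\cC$ is foliated by the minimal hypersurfaces $\{|\eta|=U_\lambda\}$, $\lambda>0$. Here $U_\lambda(\xi,y):=\lambda\sigma(|\xi|/\lambda)$, and $\sigma$ is the smooth, even, positive solution of
\begin{equation}\label{ODE}
\frac{\sigma''}{1+\sigma'^2}+\frac{3\sigma'}{r}=\frac3\sigma,\qquad\sigma(0)=1 .
\end{equation}
We also set $U_0:=|\xi|$. We will use the following Liouville theorem of Edelen and Sz\'ekelyhidi.

\begin{theorem}[\cite{ES24}]\label{Liouville}
Let $F\ne\R^n$ minimize the classical perimeter in every ball, and suppose that $F\supset\cC$. Then $F=\{|\eta|<U_\lambda\}$ for some $\lambda\ge0$.
\end{theorem}

The result in \cite{ES24} applies to stationary integral varifolds on one side of $\Gamma$ whose density at infinity is less than twice that of $\Gamma$. The density condition holds for $\partial F$, since every blow-down of $F$ equals $\cC$ by the strict maximum principle of \cite{Sim87}.

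\subsection{Nonlocal minimal surfaces}
For a symmetric kernel $\cJ\ge0$ and measurable sets $F,\Omega\subset\R^n$, let
\[
\per_{\cJ}(F,\Omega):=\frac12\iint_{\R^{2n}\setminus(\Omega^c\times\Omega^c)}|\chi_F(X)-\chi_F(Y)|\,\cJ(X,Y)\,dX\,dY .
\]
The $s$-perimeter $\per_s$ corresponds to the kernel $J(X-Y)$, where $J(z):=|z|^{-n-s}$ and $s\in(0,1)$. Given a function $h$, we set
\[
\cF_h(F,\Omega):=\per_s(F,\Omega)-\int_{F\cap\Omega}h .
\]
A minimizer in a ball $B$ is a set of finite energy that has least energy among the sets agreeing with it outside $B$. Sets are identified up to null sets, and $\partial F$ consists of the points all of whose neighborhoods meet both $F$ and $F^c$ in positive measure. At smooth boundary points a minimizer of $\cF_h$ satisfies
\[
H_s[F](X):=\pv\int_{\R^n}(1-2\chi_F(Y))\,J(X-Y)\,dY=h(X).
\]
We denote by $\sing F$ the set of points of $\partial F$ near which $\partial F$ is not a $C^1$ hypersurface.

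The classical and nonlocal mean curvatures of the sublevel set of a function $\Phi$ through $X$ are denoted by
\[
H^\Phi(X):=\operatorname{div}\frac{\nabla\Phi}{|\nabla\Phi|}(X),\qquad
H_s^\Phi(X):=\pv\int_{\R^n}\sgn\big(\Phi(Y)-\Phi(X)\big)\,J(X-Y)\,dY .
\]
By the \emph{truncations} of such a principal value we mean the integrals over $\{|Y-X|>\eps\}$, for $\eps>0$.

\subsection{Statement of the main results}
Our first result answers Question \ref{Q1}.

\begin{theorem}\label{Main}
For every $n\ge9$ there exists $s_0\in(0,1)$ with the following property. Let $s\in[s_0,1)$, let $K\subset\R^{n-8}$ be closed, and let $k\in\N$ and $\eps>0$.

Then there exist $h\in C^\infty(\R^n)$, with $\|h\|_{C^k(\R^n)}\le\eps$, and a set $E$, with $\cC\subset E\subset\{|\eta|<|\xi|+1\}$, such that $E$ is the unique minimizer of $\cF_h$ in every ball for its own exterior datum, and
\[
\sing E=\{0\}\times K .
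\]
Moreover, $\partial E$ is of class $C^\infty$ outside $\{0\}\times K$, and the blow-up of $E$ at every point of $\{0\}\times K$ is $\cC$.
\end{theorem}

Thus the singular set may have any Hausdorff dimension in $[0,n-8]$. It may also be nowhere dense in $\R^{n-8}$ with positive measure, or be an infinite sequence of isolated points together with its limit. The next result removes the forcing term and answers Question \ref{Q2}.

\begin{theorem}\label{Kernel}
Let $n$, $s$, $K$ and $k$ be as in Theorem \ref{Main}, and let $\eps\in(0,1)$.

Then there exist an even function $\psi\in C^\infty_c(\R^n)$, which vanishes in $B_{1/\eps}$ and satisfies $\|\psi\|_{C^k(\R^n)}\le\eps$, and a set $\tilde E$, which is the unique minimizer in $B_1$ of the perimeter with kernel
\[
\frac{1+\psi(X-Y)}{|X-Y|^{n+s}},
\]
such that $\sing\tilde E\cap B_1=(\{0\}\times K)\cap B_1$.
\end{theorem}

The minimality in these statements comes from the following foliation result. Here and below, $\delta_0:=1/200$.

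\begin{theorem}\label{Foliation}
For every $M\ge1$ there exist $\eps_0>0$ and $s_1\in(0,1)$, depending only on $n$ and $M$, such that the following holds for $s\in[s_1,1)$. Let $u\colon\R^4\times\R^{n-8}\to[0,\infty)$ be continuous and positive almost everywhere. Suppose that in $\{u>0\}$ it is of class $C^4$ and satisfies
\begin{gather}
|D^ju|\le Mu^{1-j}\quad\text{for }1\le j\le4,\qquad |m|\le\eps_0,\label{H1}\\
P\le1+\delta_0,\qquad q\le P\big(\tfrac34(1-P)+\delta_0\big).\label{H2}
\end{gather}
Let $E:=\{|\eta|<u\}$ and $R:=\max\{|\eta|,u\}$. Let $h\in C^1(\R^n)$ satisfy $|h|+|\nabla h|\le(1+R)^{-2}$, and assume that $H_s[E]=h$ on $\partial E\cap\{u>0\}$.

Then the level sets of $\Phi:=|\eta|^{7/2}-u^{7/2}$ satisfy
\begin{equation}\label{sign}
\Phi\cdot(H_s^\Phi-h)>0\qquad\text{almost everywhere in }\R^n,
\end{equation}
and $E$ is the unique minimizer of $\cF_h$ in every ball.
\end{theorem}

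\subsection{Comparison with previous results}
Our starting point is the method of De Gaspari, Dipierro, Savin and Valdinoci \cite{DDSV26}. They observe that hypersurfaces whose classical mean curvature has a strict sign are nonlocal barriers for $s$ close to $1$, and they minimize between two such barriers. This produces stable $s$-minimal surfaces near a smooth, strictly stable minimal hypersurface, for a range of $s$ that depends on its reach. Our barriers pinch on $\{0\}\times K$, so they have zero reach, and their curvature is extremely small. We therefore need a version of their principle in which the error is proportional to the distance from an exact solution. This is Lemma \ref{transfer}(ii).

Novaga and Paolini \cite{NP26} proved that the Simons cone minimizes the $s$-perimeter for $s$ close to $1$, which corresponds to $u=|\xi|$ and $h=0$ in Theorem \ref{Foliation}. Del Pino and Wei \cite{dPW26} proved this for every $s$, and Palatucci \cite{Pal26} found a minimizing cone in $\R^7$ for small $s$. We do not use these results.

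In the classical setting, Simon \cite{Sim23} constructed stable minimal hypersurfaces with singular set $\{0\}\times K$ for smooth metrics close to the Euclidean one. Liu \cite{Liu26} proved by subcalibrations that they are area minimizing; see \cite{Liu21} for higher codimension. The idea of opening the cone along the complement of $K$, by an amount that vanishes to infinite order on $K$, is Simon's. Barriers that vary slowly along the axis of a cylinder are also used in \cite{Sze21}. Our Lemma \ref{classical} plays the role of Liu's subcalibration, and the function $\Phi$ is modeled on those used for cones in \cite{DP09,DM14}.

Theorem \ref{Main} does not follow from the classical result by letting $s\to1$, since arbitrarily small perturbations can remove these singularities. Nor does the classical construction carry over, because the widely opened parts of the cone act from afar on the parts close to $K$, with a force much larger than the opening there. We minimize a modified functional in which this action is absent, and we show that the omitted term is a smooth function, which becomes part of $h$. Theorem \ref{Kernel} goes beyond the classical examples in one respect: those depend on a metric that varies from point to point, whereas here the functional is translation invariant.

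The function $h$ and the kernel in our results depend on $K$. We do not settle the case of the unperturbed kernel with $h=0$, which is the analogue of the Euclidean problem left open in \cite{Sim23}, and we do not treat $s$ far from $1$.

\subsection{Organization of the paper}
Section \ref{S2} proves Theorem \ref{Foliation}. Section \ref{S3} constructs $E$ and $h$ and proves Theorem \ref{Main}, and Section \ref{S4} deduces Theorem \ref{Kernel}. Appendix \ref{App} contains regularity estimates that are uniform as $s\to1$.

We always assume $s\ge1/2$. Constants $c,C>0$ do not depend on $s$ or $K$, unless this is indicated by a subscript. We fix a smooth function $\theta\colon[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$.

\section{Construction of a nonlocal foliation and Proof of Theorem \ref{Foliation}}\label{S2}
We first determine the sign of the classical mean curvature of the level sets of $\Phi$. We then transfer it to the nonlocal curvature, and conclude by calibration.

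\subsection{Curvature estimates for the level sets}

\begin{lemma}\label{classical}
Let $u$ be positive and $C^2$ near $(\xi,y)$, and assume \eqref{H2} at this point. Let $\Phi:=|\eta|^{7/2}-u^{7/2}$, $\eta\ne0$ and $\zeta:=(|\eta|/u)^{1/2}$.

Then, for some number $\Theta\ge1/40$,
\begin{equation}\label{HPhi}
|\nabla\Phi|=\tfrac72u^{5/2}\sqrt{\zeta^{10}+P},\qquad
H^\Phi=\frac{\Theta\,(\zeta^3-1)-m}{u\sqrt{\zeta^{10}+P}} .
\end{equation}
\end{lemma}

\begin{proof}
The first formula is immediate. We also have
\begin{align*}
\Delta\Phi&=\tfrac72u^{3/2}\big(\tfrac{11}2\zeta^3-\tfrac52P-3-q-m\big),\\
D^2\Phi(\nabla\Phi,\nabla\Phi)&=(\tfrac72)^3u^{13/2}\big(\tfrac52\zeta^{13}-\tfrac52P^2-(1+P)q\big).
\end{align*}
Since $|\nabla\Phi|^3H^\Phi=|\nabla\Phi|^2\Delta\Phi-D^2\Phi(\nabla\Phi,\nabla\Phi)$, it follows that
\[
u(\zeta^{10}+P)^{3/2}H^\Phi=\big(3\zeta^{10}+\tfrac{11}2P\big)(\zeta^3-1)-\big(\tfrac52P+q\big)(\zeta^{10}-1)-m(\zeta^{10}+P).
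\]
This is \eqref{HPhi}, with
\begin{equation}\label{Theta}
(\zeta^{10}+P)\,\Theta=3\zeta^{10}+3P-q-\big(\tfrac52P+q\big)\frac{\zeta^3+\zeta^4+\dots+\zeta^9}{1+\zeta+\zeta^2}.
\end{equation}
The numerator of the last fraction equals $(1+\zeta+\zeta^2)(\zeta^3+\zeta^7)+\zeta^6$. The product is a sum of six powers with geometric mean $\zeta^6$, so the fraction is at most $\frac76(\zeta^3+\zeta^7)$.

Set $p:=\min\{P,1\}$, $\alpha:=p(3+p)/4$ and $\beta:=p(13-3p)/10$. Then $\alpha\ge\frac34p$ and $p\le\beta\le1$. Considering the cases $P\le1$ and $P>1$ separately, we get from \eqref{H2} that
\begin{equation}\label{ab}
3P-q\ge3(1-\delta_0)\alpha,\qquad\tfrac52P+q\le\tfrac52(1+2\delta_0)\beta .
\end{equation}
We claim that
\begin{equation}\label{Young}
\beta(\zeta^3+\zeta^7)\le\zeta^{10}+\alpha .
\end{equation}
By Young's inequality and the bounds $\beta^{10/3}\le\beta^3$ and $\beta^{3/7}\le(4+3\beta)/7$,
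\[
\beta(\zeta^3+\zeta^7)-\zeta^{10}\le\tfrac7{10}\beta^{10/7}+\tfrac3{10}\beta^{10/3}\le\beta-\tfrac3{10}\beta(1-\beta)(2+\beta).
\]
Moreover, as $(10-3p)(2+p)\ge20$,
\[
\beta(1-\beta)(2+\beta)\ge\tfrac1{100}\,p(1-p)(13-3p)(10-3p)(2+p)\ge2p(1-p).
\]
Since $\beta-\alpha=\frac{11}{20}p(1-p)$, the claim follows. Inserting \eqref{ab} and \eqref{Young} into \eqref{Theta}, we obtain
\[
(\zeta^{10}+P)\,\Theta\ge\Big(3(1-\delta_0)-\tfrac{35}{12}(1+2\delta_0)\Big)(\zeta^{10}+\alpha)\ge\frac{\zeta^{10}+P}{40}.\qedhere
\]
\end{proof}

Condition \eqref{H2} is chosen so that it holds, with room to spare, for the functions $U_\lambda$.

\begin{lemma}\label{leaf}
Let $\lambda\ge0$ and $U:=U_\lambda$. At every point where $U>0$ we have $m=0$, $P\le1$, and
\[
\frac{U\,D^2U(e,e)}{1+P}\le\frac34(1-P)\qquad\text{for every unit vector $e$ with }DU\in\R e .
\]
\end{lemma}

\begin{proof}
The case $\lambda=0$ is clear, so we take $\lambda=1$. By \eqref{ODE} we have $\sigma''(0)=3/4$, which settles the case $\xi=0$. Also, $\sigma'>0$ for $r>0$, because $\sigma''>0$ at any positive zero of $\sigma'$.

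Let $v:=1-\sigma\sigma'/r$, so that $v<1$, $v(0)=1/4$ and $\sigma\sigma''=3(1+P)v$. It suffices to show that $0<4v<1-P$ for $r>0$. We compute
\[
rP'=\frac{6P(1+P)v}{1-v},\qquad rv'=1-P-(4+3P)v .
\]
Hence $\varphi:=4v-1+P$ solves
\[
(r^4\varphi)'=\frac{6Pv}{r(1-v)}\,r^4\varphi-\frac{12Pv^2r^3}{1-v}.
\]
The coefficient of $r^4\varphi$ is continuous on $[0,\infty)$. The last term, with its sign, is nonpositive, and it is negative for small $r>0$. Therefore $\varphi<0$ for $r>0$. At a first zero of $v$ we would have $rv'=-\varphi>0$, which is impossible.
\end{proof}

\subsection{From classical to nonlocal curvature}
Part (i) of the next lemma is a form of \cite[Lemma 9]{CV13}, the estimate used in \cite{DDSV26}. Part (ii) is its differentiated version. We write $\omega$ for the volume of the unit ball of $\R^{n-1}$.

\begin{lemma}\label{transfer}
For every $M\ge2$ there exist $r_0\in(0,1/4)$ and $C>0$, depending only on $n$ and $M$, with the following property. Let $\Phi\colon\R^n\to\R$ be measurable, with $\|\nabla\Phi\|_{C^{2,1/2}(B_{1/M}(X))}\le M$ and $g:=|\nabla\Phi(X)|>0$.
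\begin{itemize}
\item[(i)] The truncations of $H_s^\Phi(X)$ are bounded by $Cg^{-s}/(1-s)$, and
\[
\big|(1-s)g^sH_s^\Phi(X)-\omega gH^\Phi(X)\big|\le C(1-s).
\]
\item[(ii)] Suppose that $g\ge1/M$ and $|X'-X|<r_0$. Let $S$ be the set where $\Phi$ lies in the closed interval with endpoints $\Phi(X)$ and $\Phi(X')$. If $|S\cap B_\varrho(X)|\le M'|X-X'|\varrho^{n-1}$ for all $\varrho\ge r_0$, then
\[
\Big|(1-s)\big(H_s^\Phi(X)-H_s^\Phi(X')\big)-\omega\big(H^\Phi(X)-H^\Phi(X')\big)\Big|\le C(1+M')(1-s)|X-X'| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Assume first that $g\ge1/M$. For $Y$ near $X$, small $|r|$ and $e\in S^{n-1}$, let
\[
\phi(Y,r,e):=\int_0^1\nabla\Phi(Y+tre)\cdot e\,dt,\qquad A(Y,r):=\int_{S^{n-1}}\sgn\phi(Y,r,e)\,de .
\]
Then $\Phi(Y+re)-\Phi(Y)=r\phi(Y,r,e)$, and $\phi$ is bounded in $C^{2,1/2}$. Measure the latitude on $S^{n-1}$ from the equator orthogonal to $\nabla\Phi(X)$. If $r_0$ is small, $|Y-X|\le r_0$ and $|r|\le4r_0$, then $\phi(Y,r,\cdot)$ vanishes exactly once on each meridian, close to the equator and with derivative bounded below. By the implicit function theorem the latitude of this zero is bounded in $C^{2,1/2}$, and so is $A$.

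We have $A(Y,0)=0$. Since $\phi=\nabla\Phi(Y)\cdot e+\frac r2D^2\Phi(Y)(e,e)+O(r^2)$, we also have
\[
\partial_rA(Y,0)=\frac1{|\nabla\Phi(Y)|}\int_{S^{n-1}\cap\nabla\Phi(Y)^\perp}D^2\Phi(Y)(e,e)\,de=\omega H^\Phi(Y).
\]
Consequently $\|A(\cdot,r)/r-\omega H^\Phi\|_{C^1(B_{r_0}(X))}\le Cr^{1/2}$. Now let $\theta_0(r):=\theta(r/(2r_0))$ and write
\begin{equation}\label{split}
H_s^\Phi(Y)=\int_0^\infty\theta_0(r)\frac{A(Y,r)}{r^{1+s}}\,dr+\int_{\R^n}\sgn\big(\Phi(W)-\Phi(Y)\big)\frac{1-\theta_0(|Y-W|)}{|Y-W|^{n+s}}\,dW .
\end{equation}
Since $(1-s)\int_0^\infty\theta_0(r)r^{-s}dr=1+O(1-s)$, the first integral differs from $\omega H^\Phi(Y)/(1-s)$ by a function bounded by $C$ in $C^1(B_{r_0}(X))$. The second integral is bounded by $C$, and its values at $X$ and $X'$ differ by at most
\[
C|X-X'|+2\int_{S\setminus B_{r_0}(X)}J(X-W)\,dW\le C(1+M')|X-X'| .
\]
This proves (ii). Since $|A(X,r)|\le Cr$, it also proves (i) when $g\ge1/M$.

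For general $g$, consider $W\mapsto g^{-2}\big(\Phi(X+gW)-\Phi(X)\big)$. This function has a unit gradient at the origin and satisfies the hypothesis there with a larger constant depending only on $M$. Applying (i) to it and scaling back concludes the proof.
\end{proof}

The volume condition in (ii) will be checked with the following bound. Let $\gamma\in\{2,7/2\}$, let $u\ge0$ be any measurable function of $(\xi,y)$, and let $X_0=(\xi_0,\eta_0,y_0)$. Using polar coordinates in $\eta$, we see that
\begin{equation}\label{volume}
\Big|\big\{\big||\eta|^\gamma-u^\gamma\big|\le D\big\}\cap B_\varrho(X_0)\Big|\le CD\varrho^{n-4}(|\eta_0|+\varrho)^{4-\gamma}\qquad\text{for all }D,\varrho>0 .
\end{equation}

We also need the calibration argument of Cabr\'e \cite{Cab20} and Pagliari \cite{Pag20}, in the following form.

\begin{lemma}\label{calibration}
Let $\cJ$ be a symmetric kernel with $0\le\cJ(X,Y)\le J(X-Y)$, and let $|\Omega|<\infty$. Let $\Psi$ be measurable, $t\in\R$, $A:=\{\Psi<t\}$, and
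\[
I(X):=\pv\int_{\R^n}\sgn\big(\Psi(Y)-\Psi(X)\big)\cJ(X,Y)\,dY .
\]
If $F\setminus A\subset\Omega$ and the truncations of $I$ converge in $L^1(F\setminus A)$, then
\[
\per_\cJ(F,\Omega)\ge\per_\cJ(F\cap A,\Omega)+\int_{F\setminus A}I .
\]
If $A\setminus F\subset\Omega$ and the truncations of $I$ converge in $L^1(A\setminus F)$, then
\[
\per_\cJ(F,\Omega)\ge\per_\cJ(F\cup A,\Omega)-\int_{A\setminus F}I .
\]
\end{lemma}

\begin{proof}
Write $[D]:=\chi_D(X)-\chi_D(Y)$ and $\varsigma:=\sgn(\Psi(Y)-\Psi(X))$. Then $|[D]|\ge\varsigma[D]$ for every set $D$, with equality for $D=A$. Since $|[F]|+|[A]|\ge|[F\cap A]|+|[F\cup A]|$, we get
\[
|[F]|\ge|[F\cap A]|+\varsigma[F\setminus A],\qquad|[F]|\ge|[F\cup A]|-\varsigma[A\setminus F].
\]
We integrate against $\frac12\cJ\chi_{\{|X-Y|>\eps\}}$ over the complement of $\Omega^c\times\Omega^c$, use the antisymmetry of $\varsigma$, and let $\eps\to0$.
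\end{proof}

\subsection{Conclusion of the Proof of Theorem \ref{Foliation}}
In this proof, constants may depend on $M$. By \eqref{H1}, the function $u$ is Lipschitz, and $|D^j(u^{7/2})|\le Cu^{7/2-j}$ in $\{u>0\}$ for $j\le4$. Hence $\Phi\in C^3(\R^n)$, and $D^3\Phi$ has a bounded $C^{1/2}$ seminorm on $\R^n$.

Fix $X$ with $\eta\ne0$, $u>0$ and $\Phi(X)\ne0$. Almost every point has these properties. After a dilation we may assume that $R(X)=1$. The assumptions on $u$ are unchanged, while the rescaled function $h$ satisfies $|h|+|\nabla h|\le C$ in $\{R\ge3/4\}$. Lemma \ref{transfer} applies to $\Phi$ at $X$ and provides $r_0$. We distinguish two cases.

Suppose that $\big||\eta|-u\big|\ge r_0$. By Lemma \ref{classical}, if $\eps_0\le r_0/80$,
\[
\sgn\Phi(X)\,gH^\Phi(X)\ge\tfrac72\Big(\tfrac1{40}\big||\eta|^{3/2}-u^{3/2}\big|-\eps_0\Big)\ge cr_0 .
\]
Since $g^s|h(X)|\le C$, Lemma \ref{transfer}(i) gives \eqref{sign} at $X$ for $s$ close to $1$.

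Suppose instead that $\big||\eta|-u\big|<r_0$, so that $|\eta|,u\in[3/4,1]$ and $g\ge1$. Let $X':=(\xi,u\eta/|\eta|,y)\in\partial E$. The values of $u$, $P$ and $m$ are the same at $X$ and $X'$, and $\zeta=1$ at $X'$. Thus \eqref{HPhi} gives
\[
\sgn\Phi(X)\,\big(H^\Phi(X)-H^\Phi(X')\big)\ge(c-C\eps_0)|X-X'| .
\]
We have $|\Phi(X)|\le C|X-X'|$, so the volume condition in Lemma \ref{transfer}(ii) follows from \eqref{volume}. Using $H_s^\Phi(X')=h(X')$ and $|h(X)-h(X')|\le C|X-X'|$, we find
\[
(1-s)\sgn\Phi(X)\,\big(H_s^\Phi(X)-h(X)\big)\ge\big(c-C\eps_0-C(1-s)\big)|X-X'| .
\]
This is positive if $\eps_0$ and $1-s$ are small, and \eqref{sign} is proved.

In the original variables, Lemma \ref{transfer}(i) bounds the truncations of $H^\Phi_s$ by
\[
C_s\big(R^{3/2}/|\nabla\Phi|\big)^s\le C_sR^{3s/2}|\eta|^{-5s/2}.
\]
This function is locally integrable, because $\eta\in\R^4$. Let $B$ be a ball and let $F$ agree with $E$ outside $B$. We apply the first part of Lemma \ref{calibration} to $F$ and the second part to $F\cap E$, both with $A=E$. Together with \eqref{sign}, this yields
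\[
\cF_h(F,B)\ge\cF_h(E,B)+\int_{F\triangle E}|H_s^\Phi-h| .
\]
The choice $F=E\setminus B$ shows that $\cF_h(E,B)$ is finite. The last integrand is positive almost everywhere, so $E$ is the unique minimizer.\qed

\section{Existence of singular minimizers and Proof of Theorem \ref{Main}}\label{S3}
We now build a pair $(E,h)$ that satisfies the assumptions of Theorem \ref{Foliation}. The set $E$ lies between two barriers. The inner one contains the part of the axis $\{x=0\}$ outside $Z:=\{0\}\times K$, and the outer one forces a singularity at each point of $Z$. Throughout this section, $s$ is close to $1$, in dependence only on $n$.

\subsection{Nonlocal barriers}
For $\gamma\in\{2,7/2\}$, let $\Phi_\gamma:=|\eta|^\gamma-|\xi|^\gamma$. Then $|\Phi_\gamma|$ is comparable to $|x|^{\gamma-1}\delta$. We will use the elementary bound
\begin{equation}\label{tube}
|\{\delta\le t\}\cap B_\varrho(X)|\le Ct\varrho^{n-1}\qquad\text{for all }t,\varrho>0\text{ and }X\in\R^n .
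\end{equation}
Each point of $\Gamma\setminus\{x=0\}$ is fixed by an isometry that exchanges the two sides of $\Gamma$. Hence both the classical and the nonlocal mean curvature of $\cC$ vanish there.

\begin{lemma}\label{weights}
There exists $\eps_1>0$, depending only on $n$, with the following property. Let $\gamma\in\{2,7/2\}$, $\ell>0$, $X\notin\Gamma$ and $r:=|x|$. Let $w\colon\R^n\to[1/2,2]$ be smooth, with $w(X)=1$ and $\ell^j|D^jw|\le\eps_1$ for $1\le j\le4$. Set $\Psi:=\Phi_\gamma/w$.
\begin{itemize}
\item[(i)] If $r\le\ell$, then $|H_s^\Psi(X)|\ge c\,\delta(X)r^{-1-s}$. The sign of $H_s^\Psi(X)$ is that of $\Phi_\gamma(X)$ if $\gamma=7/2$, and the opposite one if $\gamma=2$.
\item[(ii)] If $r\ge\ell$ and $\delta(X)\le\eps_1\ell$, then $|H_s^\Psi(X)|\le C\delta(X)\ell^{-1-s}/(1-s)$.
\end{itemize}
In both cases, the truncations of $H_s^\Psi(X)$ are bounded by $C_s\delta(X)^{-s}$.
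\end{lemma}

\begin{proof}
Let $X'$ be a point of $\Gamma$ nearest to $X$. The set $S$ of Lemma \ref{transfer}(ii) is contained in $\{|\Phi_\gamma|\le2|\Phi_\gamma(X)|\}$. Using \eqref{tube} for $\varrho\le r/2$ and \eqref{volume} for $\varrho\ge r/2$, we get
\begin{equation}\label{Svol}
|S\cap B_\varrho(X)|\le C\delta(X)\varrho^{n-1}\qquad\text{for all }\varrho>0 .
\end{equation}

To prove (i), we rescale so that $r=1$. Lemma \ref{classical} with $u=|\xi|$ gives $\sgn\Phi_{7/2}\cdot H^{\Phi_{7/2}}\ge c\delta$ at $X$ (by continuity, also when $\xi=0$ or $\eta=0$). A direct computation gives $H^{\Phi_2}=-\Phi_2/|x|^3$. The difference $H^\Psi-H^{\Phi_\gamma}$ is bounded by $C\eps_1$ in $C^1(B_{1/2}(X))$ and vanishes on $\Gamma$, so at $X$ it is bounded by $C\eps_1\delta(X)$. Thus, for small $\eps_1$, the number $H^\Psi(X)$ has the sign stated in (i), and $|H^\Psi(X)|\ge c\delta(X)$. We conclude by Lemma \ref{transfer}(i) if $\delta(X)\ge r_0$. If $\delta(X)<r_0$, we use Lemma \ref{transfer}(ii), together with \eqref{Svol} and $H^\Psi(X')=H_s^\Psi(X')=0$.

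To prove (ii), consider $W\mapsto\Psi(X+\ell W)/(\ell r^{\gamma-1})$. It is bounded in $C^{3,1/2}(B_{1/2})$, and its gradient at the origin is bounded below. In particular, the mean curvature of its level sets is Lipschitz near the origin. For $\eps_1$ smaller than the corresponding $r_0$, the claim follows from Lemma \ref{transfer}(ii) and \eqref{Svol}.

Finally, Lemma \ref{transfer}(i) bounds the truncations by $C_s\min\{r,\ell\}^{-s}\le C_s\delta(X)^{-s}$.
\end{proof}

We now choose the scales of the construction. Let $d\colon\R^n\to[0,1]$ be comparable to $\min\{1,\dist(\cdot,Z)\}$, invariant under rotations of $\eta$, and smooth outside $Z$ with $|D^jd|\le C_jd^{1-j}$. If $K=\varnothing$, we take $d=1$. Otherwise we take $d=\Delta/(1+\Delta)$, where $\Delta$ is the regularized distance from $Z$ of \cite[Chapter VI]{Ste70}, averaged over the rotations. For small $\tau>0$, set
\[
\ell:=c_1d^2,\qquad\rho:=(1-s)d^2,\qquad a:=\tau\exp\Big(-\frac1d-\jp{X}\Big).
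\]
The function $a$ is smooth on $\R^n$, and it vanishes to infinite order on $Z$. Since $|D^j\log a|\le C_jd^{-2j}$, we can fix $c_1=c_1(n)\in(0,1)$ so small that, for every $X\notin Z$ and $i\in\{1,6\}$, the function
\begin{equation}\label{w}
w_i(Y):=1+\theta\Big(\frac{|Y-X|}{\ell(X)}\Big)\Big(\frac{a(Y)^i}{a(X)^i}-1\Big)
\end{equation}
satisfies the assumptions of Lemma \ref{weights} with length $\ell(X)$. As $s$ is close to $1$, the function $\rho$ is $\frac1{100}$-Lipschitz, $\rho\le\frac12\dist(\cdot,Z)$, and $\rho/\ell$ is as small as we wish. We take $\tau$ so small, depending on $s$, that
\begin{equation}\label{small}
a\le(\rho/\jp{X})^{100}.
\end{equation}

The two barriers, the layer that contains their boundaries, and a tube around $\Gamma$ are
\[
E_-:=\{\Phi_2<a^6\},\qquad E_+:=\{\Phi_{7/2}<a\},\qquad\Lambda:=E_+\setminus\cC,\qquad T:=\{\delta<\rho\}.
\]
Outside $\cC$ we have $\Phi_{7/2}\le2|\eta|^{3/2}\Phi_2$, so \eqref{small} gives $\cC\subset E_-\subset E_+$. Moreover,
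\begin{equation}\label{thin}
0\le|\eta|-|\xi|\le a^{2/7}\le(\rho/\jp{X})^{28}\qquad\text{in }\overline{E_+}\setminus\cC .
\end{equation}
In particular $\Lambda\subset T$. On $\Lambda$ we have $1\le(a^{2/7}/\delta)^t$ for every $t>0$. Taking $t=(1-s)/2$ and $t=1/2$, and using \eqref{tube}, we obtain
\begin{equation}\label{integrable}
\int_\Lambda\delta^{-s}<\infty,\qquad\int_\Lambda\Big(\frac{\jp{Y}}{\rho(Y)}\Big)^{j}dY\le C_{j,s}\,\tau^{1/7}\quad\text{for every }j\in\N .
\end{equation}

Next we split the kernel at the scale $\rho$. For $X\ne Y$ not both in $Z$, let
\[
\Jn(X,Y):=\theta\Big(\frac{|X-Y|}{\rho(X)+\rho(Y)}\Big)J(X-Y),\qquad\Jf(X,Y):=J(X-Y)-\Jn(X,Y).
\]
Both kernels are symmetric, and
\begin{equation}\label{support}
\Jf(X,Y)=0\ \text{ if }|X-Y|\le\rho(X),\qquad\Jn(X,Y)=0\ \text{ if }|X-Y|\ge5\rho(X).
\end{equation}
Set $V(X):=\int(1-2\chi_\cC(Y))\Jf(X,Y)\,dY$, so that $|V|\le C\rho^{-s}$.

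We call a set $F$ \emph{admissible} if $F\triangle\cC$ is contained in a set $\Omega\subset T$ with $\int_\Omega\delta^{-s}<\infty$. For such $F$ we define
\[
\cG(F):=\per_{\Jn}(F,\Omega)-\per_{\Jn}(\cC,\Omega)+\int_\Omega(\chi_F-\chi_\cC)(V-a^2).
\]
The last two terms are finite, and $\cG(F)$ does not depend on $\Omega$. In this functional a point interacts with $F$ at short range, but with the fixed set $\cC$ at long range. The corresponding curvature of the level sets of a function $\Psi$ is
\[
\cH^\Psi(X):=\pv\int_{\R^n}\sgn\big(\Psi(Y)-\Psi(X)\big)\Jn(X,Y)\,dY+V(X)-a(X)^2 .
\]

\begin{lemma}\label{barriers}
For every admissible set $F$ we have $\cG\big((F\cap E_+)\cup E_-\big)\le\cG(F)$.
\end{lemma}

\begin{proof}
Outside the null set $Z$, define
\[
\Psi_+:=\frac{\Phi_{7/2}}a,\qquad
\Psi_-:=\begin{cases}\Phi_{7/2}&\text{in }\cC,\\ \Phi_2/a^6&\text{outside }\cC,\end{cases}
\]
so that $E_\pm=\{\Psi_\pm<1\}$. We claim that, for $X\in T\setminus\Gamma$,
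\begin{equation}\label{claim}
\cH^{\Psi_+}(X)\ge0\ \text{ if }X\notin E_+,\qquad\cH^{\Psi_-}(X)\le0\ \text{ if }X\in E_- .
\end{equation}
By \eqref{support}, these curvatures depend only on the sign of $\Psi_\pm-\Psi_\pm(X)$ in $B_{5\rho(X)}(X)\subset B_{\ell(X)}(X)$. Recalling \eqref{w}, we may therefore replace $\Psi_+$ by $\Psi:=\Phi_{7/2}/w_1$. Likewise, we may replace $\Psi_-$ by $\Psi:=\Phi_{7/2}$ if $X\in\cC$, and by $\Psi:=\Phi_2/w_6$ otherwise. In all cases,
\[
\cH^\Psi(X)=H_s^\Psi(X)+W-a^2,\quad\text{where }W:=\int_{\R^n}\Big(1-2\chi_\cC(Y)-\sgn\big(\Psi(Y)-\Psi(X)\big)\Big)\Jf(X,Y)\,dY .
\]
Here and below, $a$, $\delta$, $\ell$, $\rho$ and $r=|x|$ are evaluated at $X$. If $\Psi(X)>0$, the bracket in $W$ lies in $[0,2]$, equals $2$ on $\{0\le\Psi<\Psi(X)\}$, and vanishes outside $\{0\le\Psi\le\Psi(X)\}$. If $\Psi(X)<0$, it is nonpositive. We also note that Lemma \ref{weights}(ii) gives
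\begin{equation}\label{outer}
|H_s^\Psi(X)|\le C(1-s)^s\,\delta\rho^{-1-s}\qquad\text{if }r\ge\ell .
\end{equation}

Let $X\notin E_+$. Then $\delta r^{5/2}\ge ca$ and $W\ge0$. If $r\le\ell$, Lemma \ref{weights}(i) gives $\cH^\Psi(X)\ge ca-a^2>0$. If $r\ge\ell$, then $\Gamma$ is almost flat in $B_{10\rho}(X)$ and passes within distance $\rho$ of $X$. Hence $\{0<\Phi_{7/2}<\Phi_{7/2}(X)/2\}$ meets $B_{10\rho}(X)\setminus B_{5\rho}(X)$ in a set of measure at least $c\delta\rho^{n-1}$, and $W\ge c\delta\rho^{-1-s}$. By \eqref{outer} and \eqref{small},
\[
\cH^\Psi(X)\ge c\delta-a^2\ge ca\jp{X}^{-5/2}-a^2>0 .
\]

Let $X\in\cC$. Then $W\le0$, and $H_s^\Psi(X)<0$ by Lemma \ref{weights}(i), applied with $w=1$ and length $r$.

Finally, let $X\in E_-\setminus\overline\cC$. The set $\{0\le\Psi\le\Psi(X)\}$ contains $X$ and lies within distance $Ca^3$ of $\Gamma$. By \eqref{tube} and \eqref{support}, we have $W\le Ca^3\rho^{-1-s}$. The same upper bound holds for $H_s^\Psi(X)$, by Lemma \ref{weights}(i) if $r\le\ell$ and by \eqref{outer} otherwise. Thus $\cH^\Psi(X)\le Ca^3\rho^{-2}-a^2<0$, and \eqref{claim} is proved.

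In all these cases, Lemma \ref{weights} and \eqref{support} bound the truncations of the principal value in $\cH^{\Psi_\pm}(X)$ by $C_s\delta^{-s}$. This function is integrable on $\Omega:=(F\triangle\cC)\cup\Lambda$. Lemma \ref{calibration} and \eqref{claim} therefore give $\cG(F)\ge\cG(F\cap E_+)\ge\cG((F\cap E_+)\cup E_-)$.
\end{proof}

\subsection{Minimization between the barriers}

\begin{lemma}\label{existence}
There exists a set $E$, invariant under rotations of $\eta$, with $E_-\subset E\subset E_+$, such that
\[
h(X):=a(X)^2-2\int_{E\setminus\cC}\Jf(X,Y)\,dY
\]
belongs to $C^\infty(\R^n)$ and satisfies
\begin{equation}\label{hbound}
|D^jh(X)|\le C_{j,s}\,\tau^{1/7}\jp{X}^{-n}\qquad\text{for every }j\ge0 .
\end{equation}

Moreover, for every $X_0\in\partial E\setminus Z$, the set $E$ minimizes $\cF_h$ in $B_{\rho(X_0)/4}(X_0)$.
\end{lemma}

\begin{proof}
We minimize $\cG$ among the sets $F$ with $E_-\subset F\subset E_+$. By Lemma \ref{barriers}, the infimum is the same as that over all admissible sets, so it is at most $\cG(\cC)=0$. By \eqref{integrable} it is finite, and $\per_{\Jn}(\cdot,\Lambda)$ is bounded along a minimizing sequence. The characteristic functions are then bounded in $W^{s,1}$ near each point outside $Z$, and a subsequence converges almost everywhere. By Fatou's lemma and dominated convergence, the limit is a minimizer.

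The same compactness provides a minimizer $E$ for which $|E\setminus\cC|$ is largest. By submodularity, the union of two minimizers is a minimizer, so $E$ contains all the others. Since $\cG$ and $E_\pm$ are invariant under rotations of $\eta$, so is $E$.

For $Y\notin Z$, the function $\Jf(\cdot,Y)$ is smooth on $\R^n$. Indeed, where the cutoff is not locally constant, the numbers $\rho(X)$, $\rho(Y)$ and $|X-Y|$ are comparable. Since $|D^j\rho|\le C_j\rho^{1-j}$, we get
\[
|D^j_X\Jf(X,Y)|\le C_j\,\rho(Y)^{-n-s-j}(1+|X-Y|)^{-n}\le C_j\Big(\frac{\jp{Y}}{\rho(Y)}\Big)^{n+1+j}\jp{X}^{-n}.
\]
As $E\setminus\cC\subset\Lambda$, the smoothness of $h$ and \eqref{hbound} follow from \eqref{integrable}.

Finally, let $B:=B_{\rho(X_0)/4}(X_0)$. By \eqref{thin} we have $B\subset T$, and by \eqref{support} we have $\Jf=0$ on $B\times B$. If $F$ agrees with $E$ outside $B$, then $F$ is admissible and
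\begin{align*}
\per_{\Jf}(F,B)-\per_{\Jf}(E,B)&=\int_B(\chi_F-\chi_E)(X)\int_{\R^n}(1-2\chi_E(Y))\Jf(X,Y)\,dY\,dX\\
&=\int_B(\chi_F-\chi_E)(V-a^2+h).
\end{align*}
Hence $\cF_h(F,B)-\cF_h(E,B)=\cG(F)-\cG(E)\ge0$.
\end{proof}

\subsection{The shape of the minimizer}
We use the following compactness statement, which is proved in Appendix \ref{App}.

\begin{proposition}\label{compactness}
There exists $k_0=k_0(n)\ge1$ with the following property. Let $s_j\to1$, and let $h_j$ be smooth functions, bounded in $C^{k_0}$ uniformly in $j$. Let $F_j$ minimize $\cF_{h_j}$, with order $s_j$, in a ball $B^j$.
\begin{itemize}
\item[(i)] If the balls $B^j$ exhaust $\R^n$, then a subsequence of $F_j$ converges in $L^1_{\rm loc}$ to a set that minimizes the classical perimeter in every ball.
\item[(ii)] If all the $B^j$ contain a ball $B$ and $F_j\to F$ in $L^1(B)$, then $\partial F_j\to\partial F$ locally in $B$ in the Hausdorff sense. Near each point of $B$ around which $\partial F$ is smooth, $\partial F_j$ is of class $C^\infty$ for large $j$ and converges to $\partial F$ in $C^5$.
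\end{itemize}
\end{proposition}

From now on we also require $\tau$ to be so small, depending on $s$, that \eqref{hbound} gives
\begin{equation}\label{hsmall}
|D^jh|\le\tfrac1{20}\jp{X}^{-2}\qquad\text{for }0\le j\le k_0 .
\end{equation}

\begin{lemma}\label{shape}
There exists $M=M(n)$ such that, for every $\eps_0>0$, the following holds if $s$ is close enough to $1$, depending only on $n$ and $\eps_0$.

We have $E=\{|\eta|<u(\xi,y)\}$, where $u$ is continuous and vanishes exactly on $\{0\}\times K$. In $\{u>0\}$, the function $u$ is smooth and satisfies \eqref{H1} and \eqref{H2}.
\end{lemma}

\begin{proof}
Consider a sequence $s_j\to1$, with arbitrary closed sets $K_j$ and parameters $\tau_j$ as above. Let $E_j$ be the corresponding sets, and let $X_j\in\partial E_j\setminus Z_j$. Write $r_j:=|x_j|$ and $\rho_j:=\rho(X_j)\to0$. We have $r_j>0$, since the open set $E_-$ contains the axis minus $Z$.

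We claim that, along a subsequence, $E_j$ has the form $\{|\eta|<u_j(\xi,y)\}$ near $X_j$, with $u_j$ smooth, and that the tensors $u_j^{i-1}D^iu_j(\xi_j,y_j)$, $1\le i\le4$, converge to those of some $U_\lambda$ at a point where $U_\lambda>0$.

Suppose first that $r_j/\rho_j\to0$. By Lemma \ref{existence} and \eqref{hsmall}, Proposition \ref{compactness} applies to the sets $(E_j-(0,y_j))/r_j$, in balls that exhaust $\R^n$. Their limit is a perimeter minimizer containing $\cC$. The rescaled points $X_j$ converge to a point of its boundary with $|x|=1$. By Theorem \ref{Liouville}, the limit is $\{|\eta|<U_\lambda\}$ for some $\lambda\ge0$. Its boundary is smooth near that point, so the convergence is in $C^5$ there. Since $E_j$ is invariant under rotations of $\eta$, the claim follows.

Otherwise, along a subsequence, $r_j\ge10\varrho_j$, where $\varrho_j:=c'\rho_j$ for some fixed $c'\in(0,1/4)$. The sets $(\cC-X_j)/\varrho_j$ subconverge smoothly in $B_1$ to a smooth domain. By \eqref{thin}, the sets $(E_j-X_j)/\varrho_j$ have the same limit. Proposition \ref{compactness}(ii) then provides $u_j$, and shows that the functions
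\[
v_j(\cdot):=\varrho_j^{-1}(u_j-U_0)\big((\xi_j,y_j)+\varrho_j\,\cdot\,\big)
\]
are bounded in $C^5$ on a fixed ball. By \eqref{thin}, $|v_j|\le C(\rho_j/\jp{X_j})^{27}$. Interpolation gives $\|v_j\|_{C^4}\le C(\rho_j/\jp{X_j})^5$. Hence, for $0\le i\le4$,
\[
r_j^{i-1}\big|D^i(u_j-U_0)(\xi_j,y_j)\big|\le C\Big(\frac{r_j}{\rho_j}\Big)^3\Big(\frac{\rho_j}{\jp{X_j}}\Big)^5\longrightarrow0 .
\]
This proves the claim, with $\lambda=0$.

Arguing by contradiction, we deduce from the claim that there exists $M=M(n)$ such that, for $s$ close to $1$, the set $E$ has the form $\{|\eta|<u\}$ near every point of $\partial E\setminus Z$, with $u$ smooth and $|D^iu|\le Mu^{1-i}$ for $1\le i\le4$. In the same way we get $|m|\le\eps_0$ and \eqref{H2} from Lemma \ref{leaf}. For the bound on $q$, note that $q=0$ if $Du=0$, while otherwise $q=P\,uD^2u(e,e)/(1+P)$ with $e=Du/|Du|$, and these unit vectors converge along a subsequence.

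It remains to see that $u$ is globally defined. Fix $(\xi,y)\notin\{0\}\times K$ and a unit vector $e\in\R^4$. The ray $t\mapsto(\xi,te,y)$ starts in $E_-$ and eventually leaves $\overline{E_+}$. Each time it meets $\partial E$, it passes from $E$ to its complement. It therefore meets $\partial E$ exactly once, at some $t=u(\xi,y)>0$. Finally, \eqref{thin} and $\rho\le\frac12\dist(\cdot,Z)$ show that $|\eta|\le2|\xi|+\dist((\xi,y),\{0\}\times K)$ in $\overline{E_+}$. Thus $u$ extends continuously by zero to $\{0\}\times K$.
\end{proof}

\subsection{Conclusion of the Proof of Theorem \ref{Main}}
Let $M$ be given by Lemma \ref{shape}, and let $\eps_0$ and $s_1$ be the corresponding constants of Theorem \ref{Foliation}. Choose $s_0\ge s_1$, depending only on $n$, so that all the results of this section hold for $s\ge s_0$. Given such $s$, take $\tau$ so small that \eqref{small} and \eqref{hsmall} hold and that \eqref{hbound} gives $\|h\|_{C^k(\R^n)}\le\eps$.

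By \eqref{thin}, we have $\cC\subset E\subset\{|\eta|<|\xi|+1\}$. Hence $R\le2\jp{X}$, and \eqref{hsmall} gives $|h|+|\nabla h|\le(1+R)^{-2}$. By Lemma \ref{shape}, the hypersurface $\partial E\setminus Z$ is smooth, and by Lemma \ref{existence} it satisfies $H_s[E]=h$. Theorem \ref{Foliation} now shows that $E$ is the unique minimizer of $\cF_h$ in every ball.

If $X_0\in Z$, then \eqref{thin} gives $\delta(X)\le C|X-X_0|^2$ in $E\setminus\cC$. Therefore $(E-X_0)/r\to\cC$ in $L^1_{\rm loc}$ as $r\to0$. Since $\cC$ is not a half-space, $X_0\in\sing E$.\qed

\section{Removal of the forcing term and Proof of Theorem \ref{Kernel}}\label{S4}
We produce the forcing $h$ through the interaction of $B_1$ with the corner of a distant cube.

Let $E$ and $h$ be given by Theorem \ref{Main}. Let $e$ and $e'$ be the unit vectors in the directions $\eta_1$ and $\xi_1$. For large $L$, set
\[
Q:=Le+[0,10]^n,\qquad Q':=Le'+[0,10]^n,\qquad\tilde E:=(E\cup Q)\setminus Q' .
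\]
Since $\cC\subset E\subset\{|\eta|<|\xi|+1\}$, we have $Q'\subset E$, while $Q$ and $B_3(\pm Le)$ do not meet $E$. The function
\[
p(X):=2\int_QJ(X-Y)\,dY-2\int_{Q'}J(X-Y)\,dY
\]
satisfies $\|p\|_{C^j(B_2)}\le C_jL^{-n-s-1}$ for every $j$, because the two cubes have the same volume and $|X-Y|=L+O(1)$ in both integrals. Define
\[
\varphi(X):=\tfrac12\theta(|X|)\big(h(X)-p(X)\big),\qquad g_1(z):=(\partial_1\cdots\partial_n\varphi)(z+Le),\qquad g(z):=g_1(z)+g_1(-z).
\]
Then $g$ is smooth and even, it is supported in $\overline{B_2(Le)}\cup\overline{B_2(-Le)}$, and $\int g=0$.

Let $X\in B_1$. The function $Y\mapsto g(X-Y)$ vanishes outside $B_3(Le)\cup B_3(-Le)$. The set $\tilde E$ agrees with $Q$ in the first ball and does not meet the second one. Hence
\begin{equation}\label{corner}
\int_{\tilde E}g(X-Y)\,dY=\int_{[0,10]^n}(\partial_1\cdots\partial_n\varphi)(X-W)\,dW=\varphi(X).
\end{equation}

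Now let $F$ agree with $E$ outside $B_1$, and let $\tilde F:=(F\cup Q)\setminus Q'$. Up to an additive constant independent of $F$, we have $\per_s(\tilde F,B_1)=\per_s(F,B_1)-\int_{F\cap B_1}p$. The kernel $g(X-Y)$ vanishes on $B_1\times B_1$. By \eqref{corner}, its contribution to the perimeter of $\tilde F$ in $B_1$ is a constant plus
\[
\int_{F\cap B_1}\int_{\R^n}(1-2\chi_{\tilde E}(Y))\,g(X-Y)\,dY\,dX=-2\int_{F\cap B_1}\varphi .
\]
Since $p+2\varphi=h$ in $B_1$, we conclude that
\[
\per_{J+g}(\tilde F,B_1)=\cF_h(F,B_1)+\text{constant}.
\]
So $\tilde E$ is the unique minimizer in $B_1$ for the kernel $J+g=(1+\psi)J$, where $\psi:=g/J$, and it agrees with $E$ in $B_1$. Finally,
\[
\|\psi\|_{C^k(\R^n)}\le C_k\big(L^{n+s}\|h\|_{C^{k+n}(\R^n)}+L^{-1}\big).
\]
It suffices to choose first $L$ large, and then $h$ small in $C^{k+n}$, as Theorem \ref{Main} allows.\qed

\appendix
\section{Uniform regularity and Proof of Proposition \ref{compactness}}\label{App}
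A minimizer $F$ of $\cF_h$ in $B_1$, with $|h|\le M$, satisfies
\begin{equation}\label{almost}
\per_s(F,B_1)\le\per_s(F',B_1)+M|F\triangle F'|\qquad\text{whenever }F\triangle F'\subset B_1 .
\end{equation}
We rely on two known facts.

The first is the compactness theorem of \cite[Theorems 1 and 3]{ADM11}: as $s_j\to1$, minimizers of $\per_{s_j}$ subconverge in $L^1_{\rm loc}$ to a minimizer of the classical perimeter. Its proof compares $(1-s_j)\per_{s_j}(F_j)$ with the corresponding quantity for a competitor. Under \eqref{almost}, this comparison only acquires a term of order $1-s_j$, so the conclusion is the same. This gives (i).

The second is the uniform regularity theory of \cite{CV13}, extended to \eqref{almost} in \cite[Section 3]{FFMMM15}. It provides volume density estimates whose constants do not depend on $s\in[1/2,1)$. It also provides $\bar\eps$, $\alpha$ and $C$, independent of $s\in[1/2,1)$, such that if $0\in\partial F$ and $\partial F\cap B_1\subset\{|X_n|<\bar\eps\}$, then $\partial F\cap B_{1/2}$ is a graph with $C^{1,\alpha}$ norm at most $C$. (The statements in \cite{FFMMM15} are for bounded global almost minimizers, but their proofs only use competitors in the ball under consideration.)

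This gives the Hausdorff convergence in (ii), as well as uniform $C^{1,\alpha}$ bounds near the smooth points of $\partial F$. After a rotation and a fixed dilation, the rest of (ii) follows from the next lemma, which is a version of the bootstrap theorem of \cite{BFV14} with constants independent of $s$. We write $N:=n-1$, and from now on $x$, $z$ and $B'_r$ denote points and balls of $\R^N$.

\begin{lemma}
Let $s\in[1/2,1)$, $\alpha\in(0,1/2]$, $k\in\N$ and $h\in C^\infty$. Let $F$ minimize $\cF_h$ in a ball containing $B_1'\times(-1,1)$. Suppose that, in this cylinder, $F$ is the subgraph of a function $f$ with $|f|\le1/2$ and $\|f\|_{C^{1,\alpha}}\le M$.

Then $\|f\|_{C^k(B'_{1/4})}\le C$, where $C$ depends only on $n$, $k$, $\alpha$, $M$ and $\|h\|_{C^{k'}}$, for some $k'=k'(n,k)$.
\end{lemma}

\begin{proof}
Let $r_1>0$ be small, depending on $n$, $k$ and $\alpha$. Set
\[
D_zf(x):=\frac{f(x+z)-f(x)}{|z|},\qquad d\mu(z):=(1-s)\frac{\theta(|z|/r_1)}{|z|^{N-1+s}}\,dz,\qquad G(v):=\int_0^v\frac{dt}{(1+t^2)^{(n+s)/2}} .
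\]
We split the kernel by means of the cutoff $\theta(|z|/r_1)$ in the horizontal displacement $z$. For an exact subgraph, integration in the two vertical variables turns $(1-s)$ times the short range energy into $\iint\tilde G(D_zf)\,dx\,d\mu$, where $\tilde G'=G$. All the remaining terms involve $h$ or interactions at distance at least $r_1$. The first variation thus gives
\begin{equation}\label{weak}
\iint G(D_zf)\,D_z\varphi\,dx\,d\mu=\int g(x,f(x))\,\varphi(x)\,dx\qquad\text{for all }\varphi\in C_c^\infty(B'_{1/2}),
\end{equation}
where $g$ is smooth, with derivatives bounded in terms of $r_1$ and of those of $h$.

Let $b:=(1+s)/2$. Uniformly in $s$, the mass of $\mu$ is bounded, and $\int|e^{iz\cdot\zeta}-1|^2|z|^{-2}d\mu$ is comparable to $|\zeta|^{2b}$ for $|\zeta|\ge1$.

Let $P_j$, $j\ge0$, be the inhomogeneous Littlewood--Paley projections. We use the following form of the paralinearization theorem of Bony and Meyer \cite{Bon81,Mey81}: for $\kappa>0$ and $v\in H^\kappa\cap C^\alpha$,
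\begin{equation}\label{Bony}
\|P_jG(v)-G'(v)P_jv\|_{L^2}\le C2^{-j(\kappa+\alpha)}\|v\|_{H^\kappa},
\end{equation}
where $C$ depends on $n$, $\kappa$, $\alpha$ and $\|v\|_{C^\alpha}$. To see this, write $G(v)=\sum_iA_iP_iv$, with $A_i:=\int_0^1G'\big(\sum_{l<i}P_lv+tP_iv\big)dt$. Then $|A_i-G'(v)|\le C2^{-i\alpha}$ and $|D^lA_i|\le C_l2^{i(l-\alpha)}$ for $l\ge1$. If $|i-j|>3$, only the frequencies of $A_i$ of order $2^{\max\{i,j\}}$ contribute to $P_j(A_iP_iv)$. Taking $l>\kappa+\alpha$, we see that the sum of these terms obeys the bound in \eqref{Bony}. If $|i-j|\le3$, we replace $A_i$ by $G'(v)$, and use that the commutator of $P_j$ with a $C^\alpha$ function has norm $O(2^{-j\alpha})$ on $L^2$.

We now show that a bound for $f$ in $H^{\kappa+b}$ on a ball implies a bound in $H^{\kappa+b+\alpha/2}$ on a concentric ball, whose radius is smaller by $10r_1$. Let $\chi$ be a cutoff equal to $1$ on the smaller ball and supported within distance $r_1$ of it. We only test \eqref{weak} with functions supported in the support of $\chi$. After multiplying $f$ by a larger cutoff, we may therefore assume that it is bounded in $H^{\kappa+b}(\R^N)\cap C^{1,\alpha}(\R^N)$. Then $v_z:=D_zf$ satisfies
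\[
\|v_z\|_{C^\alpha}\le C,\qquad\int\|v_z\|^2_{H^\kappa}\,d\mu\le C .
\]
For $j\ge2$, let $f_j:=P_j(\chi f)$ and $e_j^2:=\int\|D_zf_j\|_{L^2}^2\,d\mu$, so that $e_j$ is comparable to $2^{jb}\|f_j\|_{L^2}$. Taking $\varphi=\chi P_jf_j$ in \eqref{weak}, we get
\[
\iint P_j\big(\chi G(v_z)\big)\,D_zf_j\,dx\,d\mu=\int P_j\big(\chi g(\cdot,f)\big)f_j\,dx-\iint P_j\big(G(v_z)D_z\chi\big)\,f_j(\cdot+z)\,dx\,d\mu .
\]
The functions $D_z\chi$ are smooth uniformly in $z$. Moreover, $\|G(v_z)\|_{H^\kappa}\le C\|v_z\|_{H^\kappa}$, and $\chi g(\cdot,f)$ is bounded in $H^\kappa$. So the right-hand side is at most $C2^{-j(\kappa+b)}e_j$.

For the left-hand side, we use \eqref{Bony}, commute $P_j$ with $\chi$, and write $\chi v_z=D_z(\chi f)-f(\cdot+z)D_z\chi$. This gives
\[
\big\|P_j(\chi G(v_z))-G'(v_z)D_zf_j\big\|_{L^2}\le C2^{-j(\kappa+\alpha)}\big(1+\|v_z\|_{H^\kappa}\big).
\]
Since $G'(v_z)\ge c$, we conclude that $e_j\le C2^{-j(\kappa+\alpha)}$. Hence $\|f_j\|_{L^2}\le C2^{-j(\kappa+b+\alpha)}$, and $\chi f$ is bounded in $H^{\kappa+b+\alpha/2}$.

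As $b<1$, the $C^{1,\alpha}$ bound allows us to start from $\kappa=\alpha/2$. After a number of steps that depends only on $n$, $k$ and $\alpha$, the Sobolev embedding gives the $C^k$ bound. If $r_1$ is small enough, the last ball contains $B'_{1/4}$.
\end{proof}

\begin{thebibliography}{FFMMM15}

\bibitem[ADM11]{ADM11} L. Ambrosio, G. De Philippis and L. Martinazzi, \emph{Gamma-convergence of nonlocal perimeter functionals}, Manuscripta Math. 134 (2011), 377--403.

\bibitem[BFV14]{BFV14} B. Barrios, A. Figalli and E. Valdinoci, \emph{Bootstrap regularity for integro-differential operators and its application to nonlocal minimal surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014), 609--639.

\bibitem[BDG69]{BDG69} E. Bombieri, E. De Giorgi and E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

\bibitem[Bon81]{Bon81} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) 14 (1981), 209--246.

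\bibitem[Bro86]{Bro86} J. E. Brothers (ed.), \emph{Some open problems in geometric measure theory and its applications suggested by participants of the 1984 AMS summer institute}, Proc. Sympos. Pure Math. 44, Amer. Math. Soc., 1986, 441--464.

\bibitem[Cab20]{Cab20} X. Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, Ann. Mat. Pura Appl. (4) 199 (2020), 1979--1995.

\bibitem[CRS10]{CRS10} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem[CV13]{CV13} L. Caffarelli and E. Valdinoci, \emph{Regularity properties of nonlocal minimal surfaces via limiting arguments}, Adv. Math. 248 (2013), 843--871.

\bibitem[DDSV26]{DDSV26} L. De Gaspari, S. Dipierro, O. Savin and E. Valdinoci, \emph{Nonlocal approximation of stable minimal surfaces with prescribed number of connected components}, arXiv:2611.33476.

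\bibitem[dPW26]{dPW26} M. del Pino and J. Wei, \emph{Minimality of the Simons cone and entire minimal graphs for the fractional perimeter}, arXiv:2612.00928.

\bibitem[DM14]{DM14} G. De Philippis and F. Maggi, \emph{Sharp stability inequalities for the Plateau problem}, J. Differential Geom. 96 (2014), 399--456.

\bibitem[DP09]{DP09} G. De Philippis and E. Paolini, \emph{A short proof of the minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova 121 (2009), 233--241.

\bibitem[ES24]{ES24} N. Edelen and G. Sz\'ekelyhidi, \emph{A Liouville-type theorem for cylindrical cones}, Comm. Pure Appl. Math. 77 (2024).

\bibitem[FFMMM15]{FFMMM15} A. Figalli, N. Fusco, F. Maggi, V. Millot and M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015), 441--507.

\bibitem[HS85]{HS85} R. Hardt and L. Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985), 102--129.

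\bibitem[Liu21]{Liu21} Z. Liu, \emph{On a conjecture of Almgren: area-minimizing submanifolds with fractal singular sets}, arXiv:2110.13137.

\bibitem[Liu26]{Liu26} Z. Liu, \emph{On Simon's area-minimizing hypersurfaces with fractal singular sets}, arXiv:2609.31615.

\bibitem[Mey81]{Mey81} Y. Meyer, \emph{Remarques sur un th\'eor\`eme de J.-M. Bony}, Rend. Circ. Mat. Palermo (2), suppl. 1 (1981), 1--20.

\bibitem[NP26]{NP26} M. Novaga and E. Paolini, \emph{Fractional minimality of the Simons cone for $s$ close to $1$}, arXiv:2611.32338.

\bibitem[Pag20]{Pag20} V. Pagliari, \emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations}, Ann. Mat. Pura Appl. (4) 199 (2020), 1685--1696.

\bibitem[Pal26]{Pal26} G. Palatucci, \emph{A singular Lawson cone minimizing the fractional perimeter in dimension seven}, arXiv:2611.33496.

\bibitem[Sim87]{Sim87} L. Simon, \emph{A strict maximum principle for area minimizing hypersurfaces}, J. Differential Geom. 26 (1987), 327--335.

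\bibitem[Sim23]{Sim23} L. Simon, \emph{Stable minimal hypersurfaces in $\R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\R^\ell$}, Ann. of Math. (2) 197 (2023), 1205--1234.

\bibitem[Ste70]{Ste70} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[Sz\'e21]{Sze21} G. Sz\'ekelyhidi, \emph{Minimal hypersurfaces with cylindrical tangent cones}, arXiv:2107.14786.

\end{thebibliography}
\end{document}
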